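\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathSymbol{*}{\mathord}{symbols}{"03}

\title{A Direct Construction of Irreducible Subcube Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partition of $\{0,1\}^n$ into subcubes is \emph{tight} if every coordinate is fixed in some part, and \emph{irreducible} if no union of several parts is a proper subcube. Filmus et al.\ proved that for every $n \ge 3$ there is a tight irreducible partition with $2n-1$ parts. We give a direct proof, which lists the parts and checks three short cases. It uses no induction, no lemma and no computation.

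The proof reflects a general principle: substituting suitable gadgets for coordinates preserves irreducibility. From this principle we recover several other constructions of Filmus et al., including the nonbinary and affine ones. We also obtain tight irreducible partitions into $2n-1$ subcubes which all have dimension at least $n - \log_2 n - 3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fixing some coordinates of $\{0,1\}^n$ and letting the others vary produces a \emph{subcube}, which we write as a word over $\{0,1,*\}$ with stars in the varying coordinates. A \emph{subcube partition} of \emph{length} $n$ cuts $\{0,1\}^n$ into disjoint subcubes, called its \emph{parts}. For instance, $\{0,1\}^3$ is cut into five parts by
\[
 F_3 = \{ 10*,\ 0*0,\ 110,\ 001,\ *11 \}.
\]
This partition is \emph{tight}: every coordinate is fixed in some part. It is also \emph{irreducible}: no union of two or more parts is a subcube, except for the whole cube. The partition $\{00*, 01*, 1**\}$ has neither property, since its third coordinate is never fixed and $00* \cup 01* = 0**$.

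Peitl and Szeider~\cite{PS23} asked whether infinitely many tight irreducible subcube partitions exist. Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals~\cite{FHK} showed that they do. Their central result~\cite[Theorem 2.19]{FHK} is that \emph{for every $n \ge 3$ there is a tight irreducible subcube partition of length $n$ with $2n-1$ parts}. This number of parts is now known to be optimal~\cite{MinMax}.

We give a simpler proof of their theorem in Section~\ref{sec:minimal-size}. The proof depends on nothing but the definitions, and it also yields their refinement concerning Hamming weights (Section~\ref{sec:minimal-weight}).

The rest of the paper explains why the proof works. The partition is just $F_3$ with its last coordinate replaced by an OR of $n-2$ coordinates, and in Section~\ref{sec:substitution} we show that all substitutions of this kind preserve irreducibility. Changing the gadget gives:
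\begin{itemize}
\item Irreducible partitions with $2^{n-2}$ points (Section~\ref{sec:points}).
\item Tight irreducible partitions whose parts all have codimension $\log_2 n + O(1)$ (Section~\ref{sec:min-dim}). This improves on the bound of roughly $n/2$ obtained in~\cite[Section 2.7]{FHK}, which is conjectured there to be optimal.
\item Infinite families of homogeneous partitions (Section~\ref{sec:homogeneous}).
\item Tight irreducible partitions of $\{0,\dots,q-1\}^n$ with $(n-1)q(q-1)+1$ parts (Section~\ref{sec:nonbinary}).
\item Tight irreducible partitions of $\mathbb{F}_2^n$ into about $\tfrac32 n$ affine subspaces (Section~\ref{sec:affine}).
\end{itemize}
We do not revisit the other results of~\cite{FHK}, such as the lower bounds, the classifications, and the constructions based on work of Perezhogin~\cite{Per05}.

\subsection*{Background}

Irreducibility originates in the study of disjoint covering systems~\cite{Kor84,BFF90}. Kullmann and Zhao~\cite{KZ16} developed it for subcube partitions, in the language of clause-sets. They proved that $F_3$ is irreducible, and they studied the two ways of cutting three corners of a square into two subcubes, on which our proof is built.

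Filmus et al.\ prove their theorem by induction on $n$. The step uses a lemma on merging two partitions, which requires a notion of irreducibility for partial partitions, and the induction carries three invariants. The base case is quoted from~\cite{KZ16} or checked by an algorithm. Their second proof, by ``twisting'', rests on the same lemma. They also treat two explicit families, one of them due to Lagarias and Shor~\cite{LS94}, using a parity lemma of Kisielewicz; these families exist only for odd $n$ and are much larger. The recent paper~\cite{MinMax} proves the lower bound $2n-1$, and refers to~\cite{FHK} for the construction.

The partition in Section~\ref{sec:minimal-size} is not new: up to the order of the coordinates, it is the partition $A_n$ of~\cite[Section 2.4.2]{FHK}. Our contribution is its direct description and verification. Composition with gadgets is a standard tool in query and communication complexity (see for example~\cite{GPW18}). Three special cases of our substitution lemma appear, with separate proofs, in~\cite[Sections 2.5, 2.7, 3.1]{FHK}, and our proof of the lemma extends the argument given for the last of these. Partitions coming from complete read-once decision trees appear in work of Tarannikov~\cite{Tar24}.

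\section{Subcube partitions}
\label{sec:subcube-partitions}

Our terminology follows~\cite{FHK}, with the addition of the word \emph{closed}.

\begin{definition}[Subcubes]
A subcube $s \in \{0,1,*\}^n$ \emph{mentions} the coordinate $i$ if $s_i \neq *$. Its \emph{star pattern} is the set of coordinates which it does not mention. Its \emph{dimension} is the number of stars, and its \emph{codimension} is the number of other symbols. A subcube without stars is a \emph{point}.
\end{definition}

\begin{definition}[Size, tightness, irreducibility]
Let $F$ be a subcube partition of length $n$. The \emph{size} of $F$ is its number of parts, and $F$ is \emph{tight} if each coordinate is mentioned by some part.

A subcube is \emph{closed} for $F$ if it is a union of parts, or equivalently, if it contains every part that it intersects. We call $F$ \emph{irreducible} if its only closed subcubes are its parts and $*^n$.
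\end{definition}

\subsection{Minimal size}
\label{sec:minimal-size}

Remove the corner $10$ from the square $\{0,1\}^2$. What remains is not a subcube, and it can be cut into two subcubes in two ways:
\[
 L = \{00, 01, 11\} = 0* \cup 11 = 00 \cup *1.
\]
We use the first way when all other coordinates are zero, and the second way otherwise.

\begin{theorem} \label{thm:main}
Let $n = k+2 \ge 3$, and for $1 \le j \le k$ let $\ell_j = 0^{j-1} 1 *^{k-j}$. Then
\[
 F_n = \{ 10*^k \} \cup \{ 0*0^k,\ 110^k \} \cup \{ 00\ell_j,\ *1\ell_j : 1 \le j \le k \}
\]
is a tight irreducible subcube partition of length $n$ and size $2n-1$.
\end{theorem}

\begin{proof}
The subcube $\ell_j$ consists of the points whose first $1$ is in position $j$, so $0^k,\ell_1,\dots,\ell_k$ partition $\{0,1\}^k$. Hence the $2k+2$ subcubes other than $10*^k$ partition $L \times \{0,1\}^k$, and $F_n$ is a subcube partition of size $2k+3 = 2n-1$. It is tight since $110^k$ has no stars.

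For irreducibility, let $r = pw$ be a closed subcube, where $p$ has length $2$ and $w$ has length $k$.
\begin{itemize}
\item If $w_j = 1$ for some $j$, then every part inside $r$ has a $1$ in the same position, and so is $00\ell_j$ or $*1\ell_j$. Their union $L \times \ell_j$ is not a subcube, so $r$ is a single part.

\item If $w = 0^k$, then every part inside $r$ is $0*0^k$ or $110^k$. Their union $L \times 0^k$ is not a subcube, so again $r$ is a single part.

\item Otherwise $w$ contains both $0^k$ and a point $y \neq 0^k$. The points $00\,0^k$ and $01\,0^k$ share a part, and so do $01y$ and $11y$. Hence $p$ contains all of $L$ or none of it, that is, $p = **$ or $p = 10$. Either way $r$ intersects the part $10*^k$, and so contains it. Thus $r = *^n$ or $r = 10*^k$. \qedhere
\end{itemize}
\end{proof}

For $n = 3$ we get the partition from the introduction, and for $n = 5$ we get
\[
\begin{array}{ccccc}
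10*** & 0*000 & 001** & 0001* & 00001 \\
      & 11000 & *11** & *101* & *1001
\end{array}
\]

\subsection{Minimal weight}
\label{sec:minimal-weight}

The \emph{weight} of a subcube is its number of $1$s, and the \emph{weight vector} of a partition lists the numbers of parts of weight $0,1,\dots,n$. Both constructions of~\cite[Section 2.4.2]{FHK} can be read off Theorem~\ref{thm:main}.

\begin{corollary} \label{cor:weight}
For $n \ge 3$, each of $(1,n-1,n-1,0,\dots,0)$ and $(1,n,n-3,1,0,\dots,0)$ is the weight vector of a tight irreducible subcube partition of length $n$.
\end{corollary}
\begin{proof}
The first is the weight vector of $F_n$. For the second, flip the last coordinate. This affects only the parts $0*0^k$, $110^k$, $00\ell_k$, $*1\ell_k$, whose weights change from $0,2,1,2$ to $1,3,0,1$.
\end{proof}

\subsection{Substitution}
\label{sec:substitution}

We now isolate what is special about $0^k,\ell_1,\dots,\ell_k$. With Section~\ref{sec:nonbinary} in mind, we allow gadgets over any alphabet $\Sigma = \{0,\dots,q-1\}$ with $q \ge 2$. Subcubes of $\Sigma^m$ are words over $\Sigma \cup \{*\}$, and the definitions above apply unchanged. Outside Section~\ref{sec:nonbinary}, all applications have $q = 2$.

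\begin{definition}[Gadget]
A \emph{gadget} of length $m$ is a subcube partition $H$ of $\Sigma^m$ whose parts are divided into two non-empty \emph{classes} $H_0,H_1$, such that no union of two or more parts from one class is a subcube. We also put $H_* = \{*^m\}$.
\end{definition}

\begin{definition}[Substitution]
Given a subcube partition $F$ of $\{0,1\}^n$ and gadgets $H^1,\dots,H^n$ over $\Sigma$, let
\[
 F[H^1,\dots,H^n] = \{ t_1 \ldots t_n : s \in F \text{ and } t_i \in H^i_{s_i} \text{ for all } i \}.
\]
We say that the concatenation $t_1 \ldots t_n$ \emph{arises from} $s$.
\end{definition}

\begin{lemma} \label{lem:substitution}
Let $G = F[H^1,\dots,H^n]$. Then
\begin{enumerate}[(a)]
\item $G$ is a subcube partition.
\item If $F$ and all the gadgets are tight, then $G$ is tight.
\item If $F$ is irreducible and $|F| > 2$, then $G$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
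Let $f_i(y) \in \{0,1\}$ be the class of the part of $H^i$ containing $y$, and let $f(y_1,\dots,y_n) = (f_1(y_1),\dots,f_n(y_n))$. The subcubes arising from $s \in F$ partition $f^{-1}(s)$, which proves (a). Note that $f$ maps each of them \emph{onto} $s$.

For (b), take $s \in F$ mentioning $i$, and flip coordinate $i$ in a point of $s$. The new point lies in a part $s'$ disjoint from $s$, which forces $s'_i = 1 - s_i$. So every part of $H^i$, in either class, is used in $G$.

For (c), note first that each coordinate $i$ is a star in some part of $F$. Otherwise the two halves $x_i = 0$ and $x_i = 1$ would be closed, hence parts, and we would have $|F| = 2$.

Let $r = r_1 \ldots r_n$ be closed for $G$. Its image $f(r) = f_1(r_1) \times \dots \times f_n(r_n)$ is a subcube. It is also the union of the images of the parts inside $r$, so it is closed for $F$. There are thus two cases.

If $f(r) = s \in F$, then all parts inside $r$ arise from $s$. Each $r_i$ is then a union of members of $H^i_{s_i}$, and so is a single member. Hence $r \in G$.

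If $f(r) = *^n$, then $r$ contains a part arising from each $s \in F$. Choosing $s$ with $s_i = *$ shows that $r_i$ consists of stars. This holds for all $i$, so $r$ is the whole cube.
\end{proof}

We will use three kinds of gadgets. For the third, take a rooted tree with internal nodes $1,\dots,m$, each having two outgoing edges labeled $0$ and $1$. View it as a decision tree in which node $v$ queries coordinate $v$. The inputs reaching a given leaf form a subcube, which we identify with the leaf.

\begin{lemma} \label{lem:gadgets}
For every $m \ge 1$, the following are tight gadgets of length $m$:
\begin{enumerate}[(a)]
\item The \emph{OR gadget} $\mathrm{OR}_m$: $H_0 = \{0^m\}$ and $H_1 = \{0^{j-1} a *^{m-j} : 1 \le j \le m,\ a \in \Sigma \setminus \{0\}\}$.
\item The \emph{parity gadget} $\mathrm{XOR}_m$, for $q = 2$: $H_b$ consists of the points of parity $b$.
\item Any \emph{tree gadget}, for $q = 2$: $H_b$ consists of the leaves entered by an edge labeled $b$.
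\end{enumerate}
\end{lemma}
\begin{proof}
All three are clearly tight partitions with two non-empty classes.

(a) A subcube avoiding $0^m$ has a symbol $a \notin \{0,*\}$ in some position, and only one member of $H_1$ has $a$ in that position.

(b) A subcube with more than one point contains points of both parities.

(c) Let the subcube $r$ be a union of two or more leaves, and let $v$ be their lowest common ancestor. Then $r$ contains a leaf from each of the two subtrees of $v$. These two leaves disagree at $v$, and each node below $v$ is a star in at least one of them. So $r$ has stars at $v$ and at all nodes below it, and therefore intersects every leaf below $v$. Among these leaves are two siblings, which belong to different classes.
\end{proof}

For $m = 1$ and $q = 2$, all three coincide with the \emph{identity gadget} $I$, whose classes are $\{0\}$ and $\{1\}$. In this notation, $F_n = F_3[I,I,\mathrm{OR}_{n-2}]$.

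\subsection{Maximal number of points}
\label{sec:points}

The parity gadget gives the construction of~\cite[Section 2.5]{FHK}.

\begin{theorem} \label{thm:points}
For $n \ge 3$, some tight irreducible subcube partition of length $n$ has $2^{n-2}$ points.
\end{theorem}
\begin{proof}
Take $F_3[I,I,\mathrm{XOR}_{n-2}]$. Each of the two points of $F_3$ gives rise to $2^{n-3}$ points.
\end{proof}

\subsection{Maximal minimum dimension}
\label{sec:min-dim}

Write $\delta(F)$ for the least dimension of a part of $F$. The binary OR gadget is the tree gadget whose internal nodes form a path. Balancing the tree leaves the size unchanged and makes all parts large.

\begin{theorem} \label{thm:min-dim}
For $n \ge 3$, some tight irreducible subcube partition $F$ of length $n$ and size $2n-1$ satisfies
\[
 \delta(F) \ge n - 2 - \lceil \log_2 (n-1) \rceil.
\]
\end{theorem}
\begin{proof}
Take $F = F_3[I,I,H]$, where $H$ is a tree gadget with $n-2$ internal nodes, $n-1$ leaves, and depth $\lceil \log_2(n-1) \rceil$. Apart from $10*^{n-2}$, the parts of $F$ come in pairs, one pair for each leaf. Each of them mentions only the first two coordinates and the ancestors of its leaf.
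\end{proof}

This is within $1$ of the optimum. Indeed, by~\cite[Theorem 1.1]{MinMax}, a tight irreducible partition of length $n \ge 3$ has at least $2n-1$ parts. One of them has codimension at least $\lceil \log_2(2n-1) \rceil = 1 + \lceil \log_2 n \rceil$.

In particular, the conjecture $\delta(F) \le n/2 - o(n)$ of~\cite[Section 2.7]{FHK} is false. (It is already contradicted by the homogeneous partitions of~\cite[Section 2.8.4]{FHK}, which include ones of length $4 \cdot 3^t$ and codimension $3 \cdot 2^t$.)

Theorem~\ref{thm:min-dim} matches or exceeds the values of $\delta$ obtained in~\cite[Section 2.7]{FHK} for all $n \neq 6$. For $n = 6$, that paper reaches $\delta = 2$ with the following partition, verified there by an algorithm. We need it in Section~\ref{sec:affine}, so we verify it by hand.

\begin{lemma} \label{lem:six}
The following subcubes form a tight irreducible subcube partition $T$:
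\[
\begin{array}{cccccc}
0*0*1* & 00**0* & 001*1* & 010*0* & 0110** & \\
1**0*1 & 10***0 & 10*1*1 & 11*0*0 & 1101** & *111**
\end{array}
\]
\end{lemma}
\begin{proof}
Flipping the second coordinate of $F_3$ gives the irreducible partition $E = \{*01, 0*0, 011, 100, 11*\}$. Let $T_b$ be the restriction of $T$ to $x_1 = b$, written in the coordinates $2,\dots,6$. Then $T_0$ is $E$ placed in coordinates $2,3,5$, with the part $11*$ cut in two along coordinate $4$. Likewise, $T_1$ is $E$ placed in coordinates $2,4,6$, with the same part cut along coordinate $3$. So $T$ is a subcube partition, and it is visibly tight.

A closed subcube of $T_b$ containing an uncut part has stars in both coordinates not used by $E$, and so comes from a closed subcube of $E$. Hence the closed subcubes of $T_b$ are its parts, $*^5$, and the part that was cut, which is $11***$ for $b = 0$ and $1*1**$ for $b = 1$.

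Now let $cw$ be closed for $T$, where $c$ is a single symbol. If $c \neq *$, then $w$ is closed for $T_c$ and disjoint from $111**$, so $cw$ is a part. If $c = *$, then $w$ is closed for both $T_0$ and $T_1$, which leaves only $w = 111**$ and $w = *^5$.
\end{proof}

\subsection{Homogeneous subcube partitions}
\label{sec:homogeneous}

A tight subcube partition of length $n$ is called \emph{$(n,k)$-homogeneous} if every part has codimension $k$. The case $d = 2$ of the next result is the inductive step of~\cite[Section 2.8.4]{FHK}.

\begin{theorem} \label{thm:homogeneous}
Let $k \ge 2$ and $d \ge 1$. Every irreducible $(n,k)$-homogeneous subcube partition yields an irreducible $((2^d-1)n, dk)$-homogeneous subcube partition.
\end{theorem}
\begin{proof}
The partition has $2^k > 2$ parts. Substitute the complete tree gadget of depth $d$ for every coordinate, and apply Lemma~\ref{lem:substitution}.
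\end{proof}

\section{Nonbinary subcube partitions}
\label{sec:nonbinary}

Over a larger alphabet, OR gadgets give the construction of~\cite[Section 3.2.1]{FHK} in one step.

\begin{theorem} \label{thm:nonbinary}
For $n \ge 3$ and $q \ge 2$, some tight irreducible subcube partition of $\{0,\dots,q-1\}^n$ has size $(n-1)q(q-1) + 1$.
\end{theorem}
\begin{proof}
Take $F_3[\mathrm{OR}_1,\mathrm{OR}_1,\mathrm{OR}_{n-2}]$ over $\{0,\dots,q-1\}$. Counting the parts which arise from $0*0$, $10*$, $001$, $110$, $*11$ in turn, its size is
\[
 1 + (q-1) + (n-2)(q-1) + (q-1)^2 + (n-2)(q-1)^2 = (n-1)q(q-1) + 1. \qedhere
\]
\end{proof}

\section{Affine vector space partitions}
\label{sec:affine}

Finally, we consider partitions of $\mathbb{F}_2^n$ into affine subspaces, studied in~\cite[Section 4]{FHK} and in~\cite{BFIK}.

\begin{definition}[Affine vector space partition]
An \emph{affine vector space partition} of length $n$ cuts $\mathbb{F}_2^n$ into disjoint sets of the form $x + V$, where the \emph{linear part} $V$ is a subspace. It is \emph{tight} if no non-zero vector lies in all the linear parts. It is \emph{irreducible} if no union of two or more of its members is an affine subspace other than $\mathbb{F}_2^n$.
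\end{definition}

\subsection{Compression}

The following way of passing from subcubes to affine subspaces is due to Filmus et al.~\cite[Section 4.1]{FHK}. We include its proof, with a tightness criterion that suits our purposes.

\begin{lemma} \label{lem:compression}
Let $F$ be an irreducible subcube partition of $\{0,1\}^n$ such that
\begin{enumerate}[(i)]
\item no star pattern occurs more than twice;
\item every coordinate is mentioned by a part whose star pattern occurs only once.
\end{enumerate}
Merging the parts which have equal star patterns gives a tight irreducible affine vector space partition.
\end{lemma}
\begin{proof}
Two parts with the same star pattern are cosets of one subspace, so their union is an affine subspace. By (ii), a vector lying in all linear parts vanishes in every coordinate, which gives tightness.

Let the affine subspace $U$ be a union of members of the merged partition, and let $S$ be the union of the star patterns of the parts of $F$ inside $U$. The linear part of $U$ contains the unit vectors indexed by $S$, so $U$ is a disjoint union of subcubes with star pattern $S$. Every part of $F$ inside $U$ lies in one of these subcubes, so they are closed for $F$. Hence either $U = \mathbb{F}_2^n$, or they are all parts of $F$, in which case $U$ is a single member of the merged partition.
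\end{proof}

\subsection{Minimal size}

Tree gadgets now give all the sizes obtained in~\cite[Section 4.2.2]{FHK}.

\begin{theorem} \label{thm:affine}
There are tight irreducible affine vector space partitions of length $n$ and size $\tfrac32 n - \tfrac12$ for odd $n \ge 3$, of size $6$ for $n = 4$, and of size $\tfrac32 n - 1$ for even $n \ge 6$.
\end{theorem}
\begin{proof}
The partitions $F_3$, $F_4$ and $T$ satisfy (i) and (ii) by inspection. Since $F_4$ has six star patterns, this settles $n = 4$.

Take a binary tree with $c \ge 1$ leaves, and give each leaf two children. The resulting tree gadget $H$ has length $2c-1$. Each of its classes has $c$ leaves, which together mention all coordinates, and two distinct leaves share a star pattern exactly when they are siblings.

Substitute $H$ for coordinate $i$ of $F_3$ or $T$, and $I$ for the other coordinates. A star pattern containing $i$ is replaced by one star pattern, and any other is replaced by $c$ star patterns. The new patterns are distinct, and each occurs as often as the one it replaces. So (i) and (ii) still hold, and by Lemmas~\ref{lem:substitution} and~\ref{lem:compression} it only remains to count star patterns.

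In $F_3$, one pattern contains $i = 3$ and three do not, giving length $2c+1$ and size $3c+1$. In $T$, five patterns contain $i = 5$ and three do not, giving length $2c+4$ and size $3c+5$.
\end{proof}

\begin{thebibliography}{FHK{\etalchar{+}}23}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BFF90]{BFF90}
Marc~A. Berger, Alexander Felzenbaum, and Aviezri~S. Fraenkel.
\newblock Irreducible disjoint covering systems (with an application to Boolean algebra).
\newblock {\em Discrete Appl. Math.}, 29(2--3):143--164, 1990.

\bibitem[BFIK23]{BFIK}
John Bamberg, Yuval Filmus, Ferdinand Ihringer, and Sascha Kurz.
\newblock Affine vector space partitions.
\newblock {\em Des. Codes Cryptogr.}, 2023. arXiv:2211.16561.

\bibitem[FHK$^+$23]{FHK}
Yuval Filmus, Edward~A. Hirsch, Sascha Kurz, Ferdinand Ihringer, Artur Riazanov, Alexander Smal, and Marc Vinyals.
\newblock Irreducible subcube partitions.
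\newblock {\em Electron. J. Combin.}, 30(3):P3.29, 2023.
\newblock Numbering refers to the updated version of arXiv:2212.14685.

\bibitem[GPW18]{GPW18}
Mika G\"o\"os, Toniann Pitassi, and Thomas Watson.
\newblock Deterministic communication vs.\ partition number.
\newblock {\em SIAM J. Comput.}, 47(6):2435--2450, 2018.

\bibitem[ISP26]{MinMax}
Irreducible subcube partitions: minimum and maximum size.
\newblock Communicated by Yuval Filmus. arXiv:2612.42118, December 2026.

\bibitem[Kor84]{Kor84}
Ivan Korec.
\newblock Irreducible disjoint covering systems.
\newblock {\em Acta Arith.}, 44(4):389--395, 1984.

\bibitem[KZ16]{KZ16}
Oliver Kullmann and Xishun Zhao.
\newblock Unsatisfiable hitting clause-sets with three more clauses than variables.
\newblock arXiv:1604.01288, 2016.

\bibitem[LS94]{LS94}
J.~C. Lagarias and P.~W. Shor.
\newblock Cube-tilings of $\mathbf{R}^n$ and nonlinear codes.
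\newblock {\em Discrete Comput. Geom.}, 11(4):359--391, 1994.

\bibitem[Per05]{Per05}
A.~L. Perezhogin.
\newblock On special perfect matchings in a Boolean cube (in Russian).
\newblock {\em Diskretn. Anal. Issled. Oper. Ser. 1}, 12(4):51--59, 2005.

\bibitem[PS23]{PS23}
Tom\'a\v{s} Peitl and Stefan Szeider.
\newblock Are hitting formulas hard for resolution?
\newblock {\em Discrete Appl. Math.}, 337:173--184, 2023.

\bibitem[Tar24]{Tar24}
Yuriy Tarannikov.
\newblock On the number of partitions of the hypercube $\mathbf{Z}_q^n$ into large subcubes.
\newblock arXiv:2411.04479, 2024.

\end{thebibliography}

\end{document}
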